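\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{supp}
\DeclareMathOperator{\spa}{sparsity}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\Var}{Var}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that Fourier Dimension is Sub-linear\\ in Fourier Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a Boolean function with $s$
non-zero Fourier coefficients has Fourier dimension at most
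$\sqrt{s}\log_2(s+1)$. This contains both the $O(s^{2/3})$ bound of Sanyal
and his later $O(\sqrt{s}\log s)$ bound. The proof shows more: the factor
$\sqrt{s}$ can be replaced by the spectral norm of the function. We choose a
basis from the Fourier support greedily, and add up one inequality for each
of its tails. These inequalities come from the determinant of a triangular
matrix.
\end{abstract}

\section{Introduction}

The Fourier support of a Boolean function is a set of vectors over $\F_2$,
so it has both a size and a rank. This note concerns the relation between
these two measures, whose study goes back to the work of Gopalan et
al.~\cite{GOSSW} on property testing. All logarithms are to base $2$.

\begin{definition}[Sparsity and dimension]
Let $f:\F_2^n\to\{1,-1\}$ have Fourier expansion
$f=\sum_\gamma \wh f(\gamma)\chi_\gamma$, and put
$\Supp(\wh f)=\{\gamma:\wh f(\gamma)\neq0\}$. The \emph{Fourier sparsity}
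and the \emph{Fourier dimension} of $f$ are
\[
\spa(f)=|\Supp(\wh f)|,\qquad \dim(f)=\dim\vspan\Supp(\wh f).
\]
\end{definition}

A function of sparsity $s$ has dimension at most $s$, and the address
function shows that the dimension can be as large as $\sqrt s$. The first
sub-linear upper bound was the following.

\begin{theorem}[Sanyal~\cite{San14}]\label{thm:sanyal}
Every Boolean function $f$ of sparsity $s$ satisfies $\dim(f)=O(s^{2/3})$.
\end{theorem}

Sanyal later sharpened his argument to obtain $O(\sqrt s\log s)$
\cite{San19}. Chakraborty et al.~\cite{CMMMPS} refined the same argument to
obtain $O(\sqrt{\delta s}\log s)$, where $\delta=\Pr_x[f(x)=-1]$. We prove
all three bounds at once, in the following form.

\begin{theorem}\label{thm:main}
Every Boolean function $f$ of sparsity $s$ satisfies
\[
\dim(f)\;\le\;\log(s+1)\sum_{\gamma\neq0}|\wh f(\gamma)|
\;\le\;\sqrt{s\Var(f)}\,\log(s+1).
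\]
\end{theorem}

Here $\Var(f)=4\delta(1-\delta)\le1$. We are not aware of an earlier
statement of the first inequality. Its logarithmic factor is necessary: for
$k\ge2$, the AND of $k$ bits has dimension $k$, sparsity $2^k$ and spectral
norm $\sum_\gamma|\wh f(\gamma)|<3$. We do not settle the conjecture,
recorded in \cite{San14}, that $\dim(f)=O(\sqrt s)$.

The earlier proofs identify $\dim(f)$ with non-adaptive parity decision tree
complexity, and build such a tree in rounds. In each round the uncertainty
principle supplies a restriction of $f$ with large sparsity, and a theorem
of Tsang et al.~\cite{TWXZ} supplies a few parities that make this
restriction constant. A recurrence then bounds the total number of queries.
The theorem of Tsang et al.\ needs an iterative argument of its own, which
builds on work of Shpilka, Tal and Volk~\cite{STV}. The proof below uses
none of these steps. Apart from elementary linear algebra, it assumes only
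Parseval's identity and the Cauchy--Schwarz inequality.

Our tool is instead a \emph{level-one inequality}, that is, a bound on the
sum of the absolute values of the coefficients of the single variables.
Chattopadhyay, Hatami, Lovett and Tal~\cite{CHLT} bounded this sum by $O(D)$
for functions of $\F_2$-degree $D$, using a dimension argument in the style
of Razborov and Smolensky. Chakraborty et al.~\cite{CMMMPS} improved the
bound to $O(\delta D)$. Up to a constant factor, our Lemma~\ref{lem:level1}
follows from their result; we prove it directly in a few lines. They also
applied their inequality to a basis chosen from the Fourier support. This
gives $\dim(f)=O(\delta\log s/a)$, where $a$ is the smallest absolute value
of a coefficient on the basis, but $a$ can be of order $1/s$. The new step
here is to use the inequality on \emph{every tail} of a greedy basis.

\paragraph{Proof Idea:}
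Choose a basis $\gamma_1,\dots,\gamma_r$ from the Fourier support, always
taking the largest coefficient outside the span of the earlier choices. If
we fix the values of $\gamma_1,\dots,\gamma_{i-1}$ at random, the level-one
inequality bounds $|\wh f(\gamma_i)|+\dots+|\wh f(\gamma_r)|$ by
$\log(s+1)$ times the Fourier weight outside their span. We add these $r$
inequalities, with non-negative multipliers chosen so that each basis
element contributes exactly $1$ on the left. The greedy choice ensures that
each $\gamma$ contributes at most $\log(s+1)\,|\wh f(\gamma)|$ on the right.

The level-one inequality itself says that the points of $f^{-1}(-1)$, viewed
as subsets of $[n]$, have average size not much more than $n/2$. To see
this, we use a determinant to find a permutation of these sets under which
each set is almost disjoint from its image.

\section{Preliminaries}

The letter $\gamma$ denotes a linear form on $\F_2^m$, and $e_j$ is the form
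$x\mapsto x_j$. For $g:\F_2^m\to\{1,-1\}$ we write
$\chi_\gamma(x)=(-1)^{\gamma(x)}$ and
$\wh g(\gamma)=\E_x[g(x)\chi_\gamma(x)]$. All expectations are uniform.
Parseval's identity gives $\sum_\gamma\wh g(\gamma)^2=1$. Thus, if the set
$B=g^{-1}(-1)$ has density $\mu=|B|/2^m$, then
\[
\Var(g)=1-(\E g)^2=\sum_{\gamma\ne0}\wh g(\gamma)^2=4\mu(1-\mu).
\]
Since $g=1-2\cdot\mathbf 1_B$, we also have
\begin{equation}\label{eq:coef}
\wh g(\gamma)=-2^{1-m}\sum_{x\in B}\chi_\gamma(x)
\qquad\text{for all }\gamma\neq0.
\end{equation}

An invertible linear change of variables permutes the Fourier coefficients.
Negating $g$, or replacing a variable $x_j$ by $x_j+1$, affects only their
signs. Fixing some variables turns each character into a signed character,
and so cannot increase the sparsity.

We need one more fact, which is the argument of Bernasconi and
Codenotti~\cite{BC} relating sparsity to $\F_2$-degree.

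\begin{observation}\label{obs:odd}
If $h:\F_2^k\to\{1,-1\}$ has sparsity at most $s$ and takes the value $-1$
an odd number of times, then $k\le\log(s+1)$.
\end{observation}

\begin{proof}
A sum of an odd number of signs is non-zero. By \eqref{eq:coef}, all $2^k-1$
coefficients $\wh h(\gamma)$ with $\gamma\ne0$ are therefore non-zero.
\end{proof}

\section{Upper Bounding Fourier Dimension}

Throughout this section $d=\log(s+1)$. We start with the level-one
inequality. The factorization $ZZ^{\mathsf T}$ in its proof is the classical
device of Wilf~\cite{Wilf} and Lindstr\"om~\cite{Lin} for evaluating
determinants on partially ordered sets.

\begin{lemma}\label{lem:level1}
If $g:\F_2^m\to\{1,-1\}$ has sparsity at most $s$, then
$\sum_{j=1}^m|\wh g(e_j)|\le d\Var(g)$.
\end{lemma}

\begin{proof}
The claim is trivial for constant $g$. Otherwise, by negating $g$ and then
flipping variables as needed, we may assume that $B=g^{-1}(-1)$ has density
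$0<\mu\le1/2$ and that $\wh g(e_j)\ge0$ for all $j$. View the points of
$\F_2^m$ as subsets of $[m]$.

Let $Z$ be the integer matrix with rows and columns indexed by $B$, where
$Z_{x,z}=1$ if $z\subseteq x$ and $Z_{x,z}=0$ otherwise. When $B$ is ordered
by size, $Z$ is triangular with ones on the diagonal. Hence
\[
\det(ZZ^{\mathsf T})=1,\qquad\text{where}\quad
(ZZ^{\mathsf T})_{x,y}=|\{z\in B:z\subseteq x\cap y\}|.
\]
Some term in the permutation expansion of this determinant must be odd. So
there is a permutation $\pi$ of $B$ such that, for every $x\in B$, the
subcube $\{z:z\subseteq x\cap\pi(x)\}$ contains an odd number of points of
$B$. Observation~\ref{obs:odd}, applied to the restriction of $g$ to this
subcube, gives $|x\cap\pi(x)|\le d$. Therefore $|x|+|\pi(x)|\le m+d$, and by
\eqref{eq:coef},
\[
\sum_{j=1}^m\wh g(e_j)
=2^{1-m}\sum_{x\in B}\bigl(2|x|-m\bigr)
=2^{1-m}\sum_{x\in B}\bigl(|x|+|\pi(x)|-m\bigr)
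\le 2\mu d.
\]
Finally, $2\mu\le4\mu(1-\mu)=\Var(g)$ because $\mu\le1/2$.
\end{proof}

Averaging over restrictions gives an inequality for each tail of an
independent sequence.

\begin{lemma}\label{lem:tail}
Let $f:\F_2^n\to\{1,-1\}$ have sparsity $s$. Let $\gamma_1,\dots,\gamma_r$
be linearly independent, and put $W_i=\vspan\{\gamma_1,\dots,\gamma_i\}$,
with $W_0=\{0\}$. Then for $i=1,\dots,r$,
\[
\sum_{j=i}^r|\wh f(\gamma_j)|\le d\sum_{\gamma\notin W_{i-1}}\wh f(\gamma)^2 .
\]
\end{lemma}

\begin{proof}
After a linear change of variables we may assume that $\gamma_j=e_j$ for all
$j\le r$. For $b\in\F_2^{i-1}$, let $f_b$ be the function of $x_i,\dots,x_n$
obtained by fixing the first $i-1$ variables to $b$. Then
$\wh f(e_j)=\E_b\,\wh{f_b}(e_j)$ for $j\ge i$, and the mean of $f_b$ is
$\sum_{\gamma\in W_{i-1}}\wh f(\gamma)\chi_\gamma(b)$. Hence
\begin{align*}
\sum_{j=i}^r|\wh f(e_j)|\le\E_b\sum_{j=i}^r|\wh{f_b}(e_j)|
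&\le d\,\E_b\Var(f_b) &&\text{[Lemma~\ref{lem:level1}]}\\
&=d\Bigl(1-\sum_{\gamma\in W_{i-1}}\wh f(\gamma)^2\Bigr)
&&\text{[Parseval in $b$]}.
\end{align*}
The lemma follows, since $\sum_\gamma\wh f(\gamma)^2=1$.
\end{proof}

It remains to choose the basis and add up.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\dim(f)$; we may assume $r\ge1$. For $i=1,\dots,r$ in turn, choose
$\gamma_i$ outside $W_{i-1}=\vspan\{\gamma_1,\dots,\gamma_{i-1}\}$ so that
$a_i=|\wh f(\gamma_i)|$ is as large as possible. A subspace of dimension
less than $r$ cannot contain $\Supp(\wh f)$. So $a_1\ge\dots\ge a_r>0$, and
$W_r$ is the span of $\Supp(\wh f)$.

Put $c_1=1/a_1$ and $c_i=1/a_i-1/a_{i-1}$ for $i\ge2$. Then $c_i\ge0$ and
$c_1+\dots+c_j=1/a_j$. We sum by parts, as in the standard analysis of the
greedy algorithm for matroids~\cite{Edm}:
\begin{align*}
r=\sum_{i=1}^r c_i\sum_{j=i}^r a_j
&\le d\sum_{i=1}^r c_i\sum_{\gamma\notin W_{i-1}}\wh f(\gamma)^2
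&&\text{[Lemma~\ref{lem:tail}]}\\
&= d\sum_{j=1}^r\ \sum_{\gamma\in W_j\setminus W_{j-1}}
\frac{\wh f(\gamma)^2}{a_j}
&&\text{[such a $\gamma$ occurs for $i=1,\dots,j$]}\\
&\le d\sum_{\gamma\neq0}|\wh f(\gamma)|
&&\text{[$|\wh f(\gamma)|\le a_j$ outside $W_{j-1}$]}.
\end{align*}
The last sum has at most $s$ non-zero terms, whose squares add up to
$\Var(f)$. By Cauchy--Schwarz it is at most $\sqrt{s\Var(f)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sanyal}]
Since $\Var(f)\le1$, Theorem~\ref{thm:main} gives
$\dim(f)\le\sqrt s\log(s+1)=O(s^{2/3})$.
\end{proof}

\begin{thebibliography}{CMM{$^+$}20}

\bibitem[BC99]{BC}
A.~Bernasconi and B.~Codenotti.
Spectral analysis of Boolean functions as a graph eigenvalue problem.
\emph{IEEE Trans. Computers}, 48(3):345--351, 1999.

\bibitem[CHLT19]{CHLT}
E.~Chattopadhyay, P.~Hatami, S.~Lovett, and A.~Tal.
Pseudorandom generators from the second Fourier level and applications to
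AC$^0$ with parity gates. In \emph{Proc. ITCS}, 2019.

\bibitem[CMM{$^+$}20]{CMMMPS}
S.~Chakraborty, N.~S. Mande, R.~Mittal, T.~Molli, M.~Paraashar, and
S.~Sanyal.
Tight Chang's-lemma-type bounds for Boolean functions.
arXiv:2012.02335, 2020.

\bibitem[Edm71]{Edm}
J.~Edmonds.
Matroids and the greedy algorithm.
\emph{Math. Programming}, 1:127--136, 1971.

\bibitem[GOS{$^+$}11]{GOSSW}
P.~Gopalan, R.~O'Donnell, R.~A. Servedio, A.~Shpilka, and K.~Wimmer.
Testing Fourier dimensionality and sparsity.
\emph{SIAM J. Comput.}, 40(4):1075--1100, 2011.

\bibitem[Lin69]{Lin}
B.~Lindstr\"om.
Determinants on semilattices.
\emph{Proc. Amer. Math. Soc.}, 20:207--208, 1969.

\bibitem[San14]{San14}
S.~Sanyal.
Sub-linear upper bounds on Fourier dimension of Boolean functions in terms
of Fourier sparsity. arXiv:1407.3500, 2014.

\bibitem[San19]{San19}
S.~Sanyal.
Fourier sparsity and dimension.
\emph{Theory of Computing}, 15(11):1--13, 2019.
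Conference version in \emph{Proc. ICALP}, 2015.

\bibitem[STV13]{STV}
A.~Shpilka, A.~Tal, and B.~L. Volk.
On the structure of Boolean functions with small spectral norm.
arXiv:1304.0371, 2013.

\bibitem[TWXZ13]{TWXZ}
H.~Y. Tsang, C.~H. Wong, N.~Xie, and S.~Zhang.
Fourier sparsity, spectral norm, and the log-rank conjecture.
In \emph{Proc. FOCS}, 2013. arXiv:1304.1245.

\bibitem[Wil68]{Wilf}
H.~S. Wilf.
Hadamard determinants, M\"obius functions, and the chromatic number of a
graph. \emph{Bull. Amer. Math. Soc.}, 74:960--964, 1968.

\end{thebibliography}

\end{document}
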